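\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\db}{\bar\partial}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Dol}{\mathrm{Dol}}

\begin{document}

\title{Higher Todd Classes and Segments of K\"ahler Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Block and Weinberger that the Dolbeault class of a smooth projective variety, pushed into the integral $K$-homology of $B\pi$, is a birational invariant. The proof interpolates linearly between K\"ahler metrics on a Zariski open set. It uses no factorization of birational maps, no resolution of singularities, no higher direct images and no Riemann--Roch theorem.
\end{abstract}

\maketitle

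\section{Introduction}

The aim of this note is to prove the birational invariance of higher Todd classes in the way one proves their independence of the metric: by joining two metrics with a straight line.

The subject starts with the arithmetic genus $\sum_q(-1)^q\dim H^{0,q}(X)$ of a smooth complex projective variety $X$. By the K\"ahler identities, the harmonic $(0,q)$-forms are the conjugates of the holomorphic $q$-forms, and these are unchanged by birational maps. Hirzebruch's Riemann--Roch formula then shows that the Todd genus is a birational invariant. Guided by the Novikov conjecture, Rosenberg \cite{Ro} proposed a version that takes account of the fundamental group.

\begin{conjecture}[Rosenberg]\label{conj}
For a discrete group $\pi$, a map $f:X\to B\pi$ and a class $\alpha\in H^*(B\pi;\mathbb Q)$, the number $\langle f^*\alpha\cup\mathrm{Td}(X),[X]\rangle$ is a birational invariant.
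\end{conjecture}

He proved this for groups satisfying the strong Novikov conjecture, and the general case follows from work of Brasselet, Sch\"urmann and Yokura \cite{BSY}. Block and Weinberger \cite[Proposition 1.4]{BW} proved more. The operator $\db+\db^*$ on $(0,*)$-forms has a class $[\Dol_X]\in K_0(X)$, and they showed that $f_*[\Dol_X]\in K_0(B\pi)$ is a birational invariant, torsion included.\footnote{We use Kasparov's model of $K$-homology \cite{HR}; as usual, $K_0(B\pi)$ is the direct limit over finite subcomplexes. Conjecture \ref{conj} follows because, by the index theorem, the Chern character of $[\Dol_X]$ is $\mathrm{Td}(X)\cap[X]$.}

Their proof reduces to blow-ups by the weak factorization theorem, computes the higher direct images of the structure sheaf, and carries the answer to $K$-homology by the Riemann--Roch theorem of Baum, Fulton and MacPherson \cite{BFM}. Hilsum \cite{Hi} gave an analytic proof which, according to \cite{BP2}, also rests on weak factorization. The simplest earlier proof we know is that of Bei and Piazza \cite{BP2}. They resolve the singularities of the graph, quote the vanishing of $R^ip_*\mathcal O$, $i>0$, for a modification $p$, and apply Levy's Riemann--Roch theorem \cite{Le}. Their deduction is brief, and it covers all compact complex manifolds, which ours does not. But its work is done by those three substantial theorems.\footnote{For varieties, Chatzistamatiou and R\"ulling \cite{CR} prove the vanishing without resolution, using the action of correspondences on Hodge cohomology.}

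We shall need none of the three. Here is the statement to be proved.

\begin{prop}[Block--Weinberger]\label{main}
Let $\varphi:X\dashrightarrow Y$ be a birational map of smooth complex projective varieties, and let $\pi$ be any discrete group. Let $f:X\to B\pi$ and $f':Y\to B\pi$ be maps such that $f$ and $f'\circ\varphi$ are homotopic on some dense Zariski open set where $\varphi$ is defined.\footnote{Equivalently, $f$ and $f'$ induce the same homomorphism up to conjugacy, once $\pi_1X$ is identified with $\pi_1Y$ by $\varphi$.} Then
\[
f_*[\Dol_X]=f'_*[\Dol_Y]\quad\text{in }K_0(B\pi).
\]
\end{prop}

We leave the normalized graph $Z$ of $\varphi$ singular. On a Zariski open set common to $X$ and $Z$ we join the metric of $X$ to that of $Z$, and show that the resulting operators form a homotopy of $K$-cycles. The only difficulty is a Rellich lemma that holds uniformly along this segment of incomplete metrics. The K\"ahler identity reduces it to the case of $(n,0)$-forms, $n=\dim X$, and there it follows from H\"ormander's estimate.

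Several ingredients are borrowed. Working with $(n,q)$-forms and approximating by complete metrics is Demailly's technique \cite{De1}. The complex we use was studied by Pardon and Stern \cite{PS}. Passing from an $(n,q)$-form to its Hodge star is familiar from Takegoshi \cite{Ta} and from \cite{DPS}, and obtaining compactness from weights with large Hessian is in the spirit of Catlin \cite{Ca}. Closest in method is Bei \cite{Be}, who builds homotopies of $K$-cycles from degenerating metrics on a resolution of a space with isolated singularities, using the compact convergence of Kuwae and Shioya \cite{KS}. What we add is the compactness argument in Lemmas \ref{rellich} and \ref{norm}, which needs no information about the singularities.

Section 2 contains the proof. Section 3 records a by-product for singular varieties.

\section{Incomplete metrics and compact resolvents}

We first fix notation and recall the standard results to be used. A Hermitian metric $g$ on a complex $n$-manifold is identified with its $(1,1)$-form, so that $g=i\sum e_l\wedge\bar e_l$ for an orthonormal coframe. Let $H_g$ be the Hilbert space of $L^2$ forms of type $(n,q)$, $0\le q\le n$, graded by the parity of $n-q$. Let $d_g$ be the operator $\db$ on its maximal domain $\{u\in H_g:\db u\in H_g\}$, and put $D_g=d_g+d_g^*$. With respect to $H_g=\ker d_g\oplus(\ker d_g)^\perp$, this is the off-diagonal matrix formed from a closed operator and its adjoint. So $D_g$ is self-adjoint, whether or not $g$ is complete, and
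\begin{equation}\label{graph}
\|(D_g\pm i)u\|^2=\|u\|^2+\|d_gu\|^2+\|d_g^*u\|^2 .
\end{equation}

Suppose $g'=i\sum\lambda_le_l\wedge\bar e_l$ is a second metric and $u=\sum u_J\,e_1\wedge\dots\wedge e_n\wedge\bar e_J$. Then
\begin{equation}\label{mono}
|u|^2_{g'}\,dV_{g'}=\sum_J|u_J|^2\prod_{l\in J}\lambda_l^{-1}\;dV_g .
\end{equation}
Thus the $L^2$ norm of an $(n,q)$-form decreases as the metric increases, and that of an $(n,0)$-form does not depend on the metric.

We use three textbook facts; see \cite[Chapter VIII, 3.2, 6.1 and 7.3]{De2} or \cite{De1}. The second is H\"ormander's estimate, and the other two are proved with cutoff functions and mollifiers.

\begin{thm}\label{facts}
Let $M$ be a complex $n$-manifold.
\begin{enumerate}
\item[(a)] If $g$ is complete, the smooth compactly supported forms are dense in $\dom D_g$ for the graph norm.
\item[(b)] Suppose $M$ admits a complete K\"ahler metric. Let $g=i\partial\db\psi$ be a K\"ahler metric, possibly incomplete, and let $k>0$. If $\eta$ is a $\db$-closed $(n,1)$-form, then $\eta=\db v$ with
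\[
\int|v|_g^2e^{-k\psi}dV_g\le\frac1k\int|\eta|_g^2e^{-k\psi}dV_g,
\]
provided the right side is finite.
\item[(c)] If $u,\eta$ are locally $L^2$ forms on $M$ and $\db u=\eta$ off a nowhere dense analytic subset, then $\db u=\eta$ on $M$.
\end{enumerate}
\end{thm}

From $K$-homology we use only the definition of cycles and their homotopy invariance \cite{BJ}; for this formulation see \cite[\S1.3]{Be}.

\begin{thm}[Kasparov, Baaj--Julg]\label{cycles}
Let $S$ be a compact metrizable space, let $C(S)$ be represented by even operators on a separable graded Hilbert space, and let $\mathcal A\subset C(S)$ be a dense $*$-subalgebra. Let $D$ be an odd self-adjoint operator with compact resolvent, such that each $a\in\mathcal A$ preserves $\dom D$ and $[D,a]$ is bounded. Then $D$ defines a class $[D]\in K_0(S)$. If $D_t$, $0\le t\le1$, are such operators, with $(D_t+i)^{-1}$ norm continuous and each $[D_t,a]$ strongly continuous, then $[D_0]=[D_1]$.
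\end{thm}

For a compact manifold $X$, write $[D_X]\in K_0(X)$ for the class of $D_g$. Let $*$ be the complex linear Hodge star, so that $\db^*=-{*}\partial{*}$ and $\partial^*=-{*}\db{*}$. The antiunitary map $u\mapsto(-1)^{m(m+1)/2}{*}\bar u$, where $m=n+q$, takes $(n,q)$-forms to $(0,n-q)$-forms. It interchanges $\db$ with $\db^*$, and multiplication by $a$ with multiplication by $\bar a$. Hence $[\Dol_X]$ is the complex conjugate of $[D_X]$. Conjugation of cycles commutes with pushforward, so \emph{it suffices to prove Proposition \ref{main} for the classes $[D_X]$ and $[D_Y]$.}

\medskip

Now let $Z\subset\mathbb P^N$ be an irreducible projective variety of dimension $n$, with arbitrary singularities, and let $p:Z\to X$ be a birational morphism to a smooth projective variety. Let $U\subset Z\cap\mathbb C^N$ be a nonempty affine Zariski open set which $p$ identifies with an open subset of $X$. Being affine, $U$ carries a complete K\"ahler metric $\hat g$. It also carries the Fubini--Study metric
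\[
\Omega=i\partial\db\psi,\qquad\psi=\log(1+|z_1|^2+\dots+|z_N|^2),
\]
and the restriction $\omega$ of a K\"ahler metric on $X$. Since $Z$ is compact and $p$ extends locally to holomorphic maps on open subsets of $\mathbb P^N$, we may scale $\omega$ so that $\omega\le\Omega$. Our segment is
\[
g_t=(1-t)\omega+t\Omega,\qquad \omega\le g_t\le\Omega,\qquad 0\le t\le1 .
\]

For a metric $g$ on $U$, let $T_g$ be the positive bundle automorphism with $|u|_g^2dV_g=|T_gu|_\Omega^2dV_\Omega$. It preserves degrees and depends continuously on $g$ at each point. We compare vectors and operators in different spaces $H_g$ by means of the unitaries $T_g:H_g\to H_\Omega$. If $g_j\to g$ locally uniformly and $u_j\in H_{g_j}$ tends weakly to $u\in H_g$ in this sense, then the forms $u_j$ and $*_{g_j}u_j$ tend to $u$ and $*_gu$ weakly in $L^2_{\rm loc}$.

\begin{lem}\label{strong}
Suppose $g_j\to g$ locally uniformly on $U$ and $g_j\ge g/2$. Then $(D_{g_j}\pm i)^{-1}\to(D_g\pm i)^{-1}$ strongly.
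\end{lem}

\begin{proof}
Fix a vector $h$ and put $u_j=(D_{g_j}\pm i)^{-1}h$. By \eqref{graph} the triples $(u_j,d_{g_j}u_j,d_{g_j}^*u_j)$ have norm $\|h\|$. Let $(u,u',u'')$ be the weak limit of a subsequence. Then $\db u=u'$ as distributions, that is, $d_gu=u'$.

Let $v\in\dom d_g$. By \eqref{mono}, $|v|^2_{g_j}dV_{g_j}\le2^n|v|_g^2dV_g$, and likewise for $\db v$. So the same form $v$ lies in $\dom d_{g_j}$, and by dominated convergence $T_{g_j}v\to T_gv$ and $T_{g_j}\db v\to T_g\db v$ in norm. Passing to the limit in $\langle u_j,\db v\rangle_{g_j}=\langle d^*_{g_j}u_j,v\rangle_{g_j}$ gives $u\in\dom d_g^*$ and $d_g^*u=u''$.

Hence $u=(D_g\pm i)^{-1}h$, whatever the subsequence. By \eqref{graph} the limit triple also has norm $\|h\|$, so the convergence is in norm.
\end{proof}

\begin{lem}\label{kahler}
If $g$ is a K\"ahler metric on $U$ and $u\in\dom D_g$, then
\[
\|\db{*}u\|_g\le\|D_gu\|_g .
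\]
\end{lem}

\begin{proof}
For smooth compactly supported $u$, the identity $\Delta_{\db}=\Delta_\partial$ gives
\[
\|D_gu\|^2=\|\partial u\|^2+\|\partial^*u\|^2=\|\db{*}u\|^2,
\]
since $\partial u=0$ by type. By Theorem \ref{facts}(a), this proves the lemma for complete $g$.

In general, the K\"ahler metrics $g_j=g+\hat g/j$ are complete. By Lemma \ref{strong}, the vectors $u_j=(D_{g_j}+i)^{-1}(D_g+i)u$ satisfy $u_j\to u$, and hence $D_{g_j}u_j\to D_gu$. For each test form $\chi$,
\[
\Big|\int\db{*_g}u\wedge\chi\Big|=\lim\Big|\int\db{*_{g_j}}u_j\wedge\chi\Big|
\le\lim\|D_{g_j}u_j\|_{g_j}\|\chi\|_{g_j}=\|D_gu\|_g\|\chi\|_g .\qedhere
\]
\end{proof}

Next comes the Rellich lemma for $(n,0)$-forms.

\begin{lem}\label{rellich}
For each $C$, the $(n,0)$-forms $w$ on $U$ with $\|w\|\le C$ and $\|\db w\|_\Omega\le C$ form a relatively compact subset of $L^2$.
\end{lem}

\begin{proof}
For an integer $k\geq1$, let $A_k$ be the space of holomorphic $n$-forms $h$ on $U$ with $\int|h|^2e^{-k\psi}dV<\infty$. This space is finite dimensional. Indeed, the $z_l$ are rational functions on $X$, so $z_l=\sigma_l/\sigma_0$ for holomorphic sections $\sigma_0,\dots,\sigma_N$ of a Hermitian line bundle $L$ on $X$. The function $|\sigma_0|^2e^\psi=\sum|\sigma_l|^2$ is bounded, so $h\sigma_0^k$ is square integrable. By Theorem \ref{facts}(c), $h\mapsto h\sigma_0^k$ embeds $A_k$ in $H^0(X,K_X\otimes L^k)$.

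Expand $e^{k\psi}=(1+|z|^2)^k$ as a finite sum $\sum_m|s_m|^2$, where the $s_m$ are monomials in $z$. Theorem \ref{facts}(b) gives forms $v_m$ with $\db v_m=s_m\db w$ and
\[
\sum_m\int|v_m|^2e^{-k\psi}dV\le\frac1k\|\db w\|_\Omega^2\le\frac{C^2}k .
\]
Then $h_m=s_mw-v_m$ lies in $A_k$, and
\[
w=\sum_m\bar s_me^{-k\psi}h_m+\sum_m\bar s_me^{-k\psi}v_m .
\]
The first sum lies in a finite dimensional subspace of $L^2$ that depends only on $k$. The second has norm at most $C/\sqrt k$, by Cauchy--Schwarz. Since $k$ is arbitrary, our bounded set is totally bounded.
\end{proof}

Write $D_t=D_{g_t}$ and $R_t=(D_t+i)^{-1}$.

\begin{lem}\label{norm}
The operators $R_t$ are compact and depend norm continuously on $t\in[0,1]$.
\end{lem}

\begin{proof}
We first encode an $(n,q)$-form by a list of $(n,0)$-forms. By a partition of unity, the metric of a compact Hermitian manifold can be written as $i\sum\beta_a\wedge\bar\beta_a$ with finitely many smooth $(1,0)$-forms $\beta_a$. These span at each point, so $\db\beta_a=\sum\theta_{ab}\wedge\beta_b$ with smooth $(0,1)$-forms $\theta_{ab}$. Do this on $X$ and on $\mathbb P^N$, and restrict to $U$. Multiply the $\beta_a$ from $X$ by $\sqrt{1-t}$ and those from $\mathbb P^N$ by $\sqrt t$. The combined list $\alpha_1,\dots,\alpha_r$ is continuous in $t$ and satisfies
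\[
g_t=i\sum\alpha_a\wedge\bar\alpha_a,\qquad\db\alpha_a=\sum\theta_{ab}\wedge\alpha_b .
\]
Here $|\alpha_a|_{g_t}\le1$. The $\theta_{ab}$ are independent of $t$, and they are bounded with respect to $\Omega$ because $\omega\le\Omega$.

Let $u\in\dom D_t$ have type $(n,q)$, so that $*u=*_{g_t}u$ has type $(n-q,0)$. For $I=(a_1<\dots<a_q)$ define the $(n,0)$-form
\[
w_I=\alpha_I\wedge{*u},\qquad\alpha_I=\alpha_{a_1}\wedge\dots\wedge\alpha_{a_q}.
\]
Then
\begin{equation}\label{parseval}
\sum_I\|w_I\|^2=\|u\|_{g_t}^2 .
\end{equation}
In fact this holds pointwise. A unitary change of the list $(\alpha_a)$ preserves $\sum|w_I|^2$, so at a given point we may take $\alpha_1,\dots,\alpha_n$ orthonormal and the rest zero. The $w_I$ are then, up to sign, the coefficients of $*u$.

By the Leibniz rule,
\[
\db w_I=\sum_J\theta_{IJ}\wedge w_J+(-1)^q\alpha_I\wedge\db{*}u,
\]
where the $\theta_{IJ}$ are signed sums of the $\theta_{ab}$. The last term has type $(n,1)$, so by \eqref{mono} its $L^2$ norm for $\Omega$ is at most its $L^2$ norm for $g_t$, which is at most $\|\db{*}u\|_{g_t}$. Lemma \ref{kahler} now gives
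\begin{equation}\label{bound}
\|\db w_I\|_\Omega\le C\|u\|_{g_t}+\|D_tu\|_{g_t},
\end{equation}
with $C$ independent of $t$ and $u$.

We claim that
\begin{equation}\label{claim}
\text{if $t_j\to t$ and $h_j\to0$ weakly, then $\|R_{t_j}h_j\|\to0$.}
\end{equation}
For large $j$ we have $g_{t_j}\ge g_t/2$, so $R_{t_j}\to R_t$ and $R_{t_j}^*\to R_t^*$ strongly by Lemma \ref{strong}. Therefore $R_{t_j}h_j\to0$ weakly. Let $u_j$ be its component of type $(n,q)$. By \eqref{graph}, $u_j$ and $D_{t_j}u_j$ are bounded. The forms $w_I$ attached to $u_j$ tend to zero weakly in $L^2_{\rm loc}$. By \eqref{parseval}, \eqref{bound} and Lemma \ref{rellich} they stay in a compact subset of $L^2$, so they tend to zero in norm. By \eqref{parseval} so does $u_j$, which proves the claim.

Taking $t_j=t$ in \eqref{claim} shows that $R_t$ is compact. If norm continuity failed, there would be $t_j\to t$ and unit vectors $h_j$, converging weakly to some $h$, with $(R_{t_j}-R_t)h_j$ bounded away from zero. But
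\[
(R_{t_j}-R_t)h_j=R_{t_j}(h_j-h)-R_t(h_j-h)+(R_{t_j}-R_t)h,
\]
and all three terms tend to zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
We continue with $p:Z\to X$ as above. Let $a$ be a bounded smooth function on $U$ with $|da|_g$ bounded. Multiplication by $a$ commutes with $T_g$. It preserves $\dom d_g$, as does $\bar a$, so by duality it preserves $\dom d_g^*$. The commutator is the bundle map
\[
[D_g,a]=(\db a\wedge\cdot)-(\db\bar a\wedge\cdot)^*,
\]
of norm at most $2\sup|da|_g$.

Take $g=\Omega$ and let $a$ run over the restrictions of smooth functions on $\mathbb P^N$. By Lemma \ref{norm} and Theorem \ref{cycles}, we obtain a class $[D_\Omega]\in K_0(Z)$. Its definition does not involve $p$.

Next let $a$ run over $C^\infty(X)$. Since $g_t\ge\omega$, the commutators $[D_t,a]$ are uniformly bounded. They are pointwise continuous in $t$, hence strongly continuous. So Lemma \ref{norm} and Theorem \ref{cycles} give $[D_1]=[D_0]$ in $K_0(X)$. The first class is $p_*[D_\Omega]$ by definition. The second is $[D_X]$, because $X\setminus U$ has measure zero and, by Theorem \ref{facts}(c), the maximal domain of $\db$ for the metric $\omega$ is the same on $U$ as on $X$. Thus
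\begin{equation}\label{push}
p_*[D_\Omega]=[D_X].
\end{equation}

Now let $Z$ be the normalization of the closure of the graph of $\varphi$. It is projective, with birational morphisms $p:Z\to X$ and $p':Z\to Y$. Choose $U$ small enough to serve for both, and so that $fp$ and $f'p'$ are homotopic on $U$. The map $\pi_1U\to\pi_1Z$ is onto: the universal cover of $Z$ is a connected normal complex space, so it stays connected when a nowhere dense analytic subset is removed. Hence $fp$ and $f'p'$ induce conjugate homomorphisms $\pi_1Z\to\pi$. As $Z$ is a finite complex and $B\pi$ is aspherical, they are homotopic on $Z$. Applying \eqref{push} to $p$ and to $p'$, we get
\[
f_*[D_X]=(fp)_*[D_\Omega]=(f'p')_*[D_\Omega]=f'_*[D_Y].\qedhere
\]
\end{proof}

The proof stays close to the classical one for the arithmetic genus. On the kernel of $D_g$, Lemma \ref{kahler} says that $*u$ is holomorphic, which is the Hodge symmetry used there. Applied to the whole domain of $D_g$, the same inequality controls the resolvent, and with it the $K$-homology class. The group $\pi$ enters only in the last paragraph, which is why neither a hypothesis on $\pi$ nor rational coefficients are needed.

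\section{Connections to singular varieties}

The class $[D_\Omega]$ is of interest in its own right. If one does allow a resolution, the same argument constructs and identifies it for every projective variety.

\begin{thm}
Let $V\subset\mathbb P^m$ be an irreducible projective variety, and let $D_V$ be the operator $D_g$ for the Fubini--Study metric on its regular part. Then $D_V$ has compact resolvent, and $[D_V]=p_*[D_Z]$ in $K_0(V)$ for any projective resolution $p:Z\to V$.
\end{thm}

\begin{proof}
Choose $U\subset Z$ as in Section 2, now identified by $p$ with an open subset of the regular part of $V$. Let $\omega\le\Omega$ be a small multiple of the metric of $V$; rescaling a metric only rescales the operator. The variety $X$ entered the lemmas twice. In Lemma \ref{rellich} it was a smooth compactification of $U$, and $Z$ now plays that role. In Lemma \ref{norm} it was a compact manifold from which $\omega$ is pulled back, and $\mathbb P^m$ now plays that role. By Theorem \ref{facts}(c), the ends of the segment are the operators of $V$ and of $Z$. The proof of \eqref{push} applies, with $a$ running over the restrictions to $V$ of smooth functions on $\mathbb P^m$.
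\end{proof}

For isolated singularities this is known; see \cite{OR}, \cite{BP1}, \cite{Lo} and \cite{Be}, which allow general Hermitian metrics. Compactness of the resolvent is also known for surfaces, as recalled in \cite{Be}, and \cite{BP1} mentions results stronger than its own announced by Hilsum. Bei \cite{Be} observes that a convergence statement like Lemma \ref{norm} would remove the hypothesis on the singular set.

Our argument leaves two questions open.
\begin{enumerate}
\item Is there an equally short proof of Lemma \ref{rellich} for compact K\"ahler spaces, without resolution? The proof above depends on an ample line bundle.
\item Does Lemma \ref{norm} hold for Hermitian metrics that are not K\"ahler? The torsion of $g_t$ need not be bounded, so the proof of Lemma \ref{kahler} does not carry over.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BJ} S. Baaj and P. Julg, Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens. C. R. Acad. Sci. Paris S\'er. I Math. 296 (1983), 875--878.

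\bibitem{BFM} P. Baum, W. Fulton and R. MacPherson, Riemann--Roch and topological $K$-theory for singular varieties. Acta Math. 143 (1979), 155--192.

\bibitem{Be} F. Bei, Compact convergence, deformation of the $L^2$-$\db$-complex and canonical $K$-homology classes. J. Noncommut. Geom. 19 (2025), 1163--1217. Section numbers refer to arXiv:2308.12667.

\bibitem{BP1} F. Bei and P. Piazza, On analytic Todd classes of singular varieties. Int. Math. Res. Not., doi:10.1093/imrn/rnz232; arXiv:1904.06917.

\bibitem{BP2} F. Bei and P. Piazza, A note on higher Todd genera of complex manifolds. Rend. Mat. Appl. (7) 42 (2021), 49--60.

\bibitem{BW} J. Block and S. Weinberger, Higher Todd classes and holomorphic group actions. Pure Appl. Math. Q. 2 (2006), 1237--1253; arXiv:math/0511305.

\bibitem{BSY} J.-P. Brasselet, J. Sch\"urmann and S. Yokura, Hirzebruch classes and motivic Chern classes for singular spaces. J. Topol. Anal. 2 (2010), 1--55.

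\bibitem{Ca} D. Catlin, Global regularity of the $\db$-Neumann problem. Proc. Sympos. Pure Math. 41, Amer. Math. Soc., 1984, 39--49.

\bibitem{CR} A. Chatzistamatiou and K. R\"ulling, Higher direct images of the structure sheaf in positive characteristic. Algebra Number Theory 5 (2011), 693--775.

\bibitem{De1} J.-P. Demailly, Estimations $L^2$ pour l'op\'erateur $\db$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete. Ann. Sci. \'Ecole Norm. Sup. (4) 15 (1982), 457--511.

\bibitem{De2} J.-P. Demailly, \emph{Complex analytic and differential geometry}. Online book, Institut Fourier, 2012.

\bibitem{DPS} J.-P. Demailly, T. Peternell and M. Schneider, Pseudo-effective line bundles on compact K\"ahler manifolds. Internat. J. Math. 12 (2001), 689--741.

\bibitem{HR} N. Higson and J. Roe, \emph{Analytic $K$-homology}. Oxford University Press, 2000.

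\bibitem{Hi} M. Hilsum, Une preuve analytique de la conjecture de J. Rosenberg. Preprint, hal-01841905.

\bibitem{KS} K. Kuwae and T. Shioya, Convergence of spectral structures: a functional analytic theory and its applications to spectral geometry. Comm. Anal. Geom. 11 (2003), 599--673.

\bibitem{Le} R. Levy, The Riemann--Roch theorem for complex spaces. Acta Math. 158 (1987), 149--188.

\bibitem{Lo} J. Lott, A Dolbeault--Hilbert complex for a variety with isolated singular points. Ann. K-Theory 4 (2019), no. 4; arXiv:1904.07744.

\bibitem{OR} N. {\O}vrelid and J. Ruppenthal, $L^2$-properties of the $\db$ and the $\db$-Neumann operator on spaces with isolated singularities. Math. Ann. 359 (2014), 803--838.

\bibitem{PS} W. Pardon and M. Stern, $L^2$-$\db$-cohomology of complex projective varieties. J. Amer. Math. Soc. 4 (1991), 603--621.

\bibitem{Ro} J. Rosenberg, An analogue of the Novikov conjecture in complex algebraic geometry. Trans. Amer. Math. Soc. 360 (2008), 383--394.

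\bibitem{Ta} K. Takegoshi, Higher direct images of canonical sheaves tensorized with semi-positive vector bundles by proper K\"ahler morphisms. Math. Ann. 303 (1995), 389--416.

\end{thebibliography}
\end{document}
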